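# Untruncated least squares with Harris recurrent regressors: asymptotic normality at almost every parameter under sharp growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ordinary nonlinear least squares when the regressor is a Harris recurrent Markov chain on a general state space. Li, Tjøstheim and Gao (2016) treat integrable regression functions and, after truncating the sample, asymptotically homogeneous ones. We dispense with the truncation and with both function classes. Suppose that the regression function has $k$ derivatives in the $d$-dimensional parameter. Suppose also that their accumulated squared envelopes grow polynomially in the number of regenerations, with exponent $A$ for the derivatives of order $k$. In an identified model whose errors have two moments, the estimator is strongly consistent if $A<2+2k/d$. If also $A<k$, it is asymptotically equivalent to the estimator in the linearized model, except on a set of parameter values. This set is empty for $k=2$ and has Hausdorff dimension at most $d-1+(A-2)_+/(k-2)$ for $k\ge3$. Normal limits for $t$-ratios and Wilks' theorem follow under the leverage condition of linear regression. Both thresholds and the dimension are sharp, already for a Gaussian random walk.

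## 1. Introduction

Let the observations follow the nonlinear regression

$$Y_t=g(X_t,\theta_0)+e_t,\qquad t=1,\dots,n. \tag{1.1}$$

Here $g$ is known, $\theta_0$ is an interior point of a compact set $\Theta\subset\mathbb R^d$, and $\{X_t\}$ is a Harris recurrent Markov chain. The nonlinear least squares (NLS) estimator $\hat\theta_n$ is any measurable minimizer over $\Theta$ of $L_n(\theta)=\sum_{t\le n}(Y_t-g(X_t,\theta))^2$. We ask when it is consistent, and when the usual $t$-ratios and likelihood ratio statistic are valid.

The classical theory is due to Jennrich (1969) and Wu (1981). Lai (1994) and Skouras (2000) allow general stochastic regressors. Their consistency theorems bound an accumulated squared envelope by a power less than two of the signal. For integrated regressors, Park and Phillips (2001) developed a theory for integrable and for asymptotically homogeneous functions. It has been extended by Chang, Park and Phillips (2001), Chan and Wang (2015), Hu, Phillips and Wang (2021), Wang (2021), Jin and Wang (2024) and Wang (2026). These limit theorems rest on a normalization under which the information matrix has a nonsingular limit and the Taylor remainder is negligible.

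Li, Tjøstheim and Gao (2016), hereafter LTG, brought the two function classes to Harris recurrent chains. Their Theorem 3.1 covers integrable functions. Their Theorem 3.2 covers asymptotically homogeneous functions, but for an estimator that discards observations with $|X_t|>M_n$. It also requires a common asymptotic order for all components of the gradient. The limiting gradient then has a fixed direction on each half-line, so a nonsingular limit forces $d\le2$. LTG do not treat the untruncated estimator in this class, and they leave the choice of $M_n$ and the autoregressive case open.

The difficulty lies in the mixture of rates. Some directions of $\theta$ may be learned only during the $N$ visits of the chain to a fixed set, while others are learned much faster. Without special structure, the Taylor remainder at distance $N^{-1/2}$ is negligible only if the squared second derivatives sum to $o(N^2)$. For a random walk, even bounded second derivatives need not satisfy this.

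We show that the Taylor remainder need not be negligible. With $k$ derivatives, the barrier $N^2$ can be replaced by $N^k$, at the price of a null set of parameters whose largest possible dimension we determine. In particular, every identified smooth model of polynomial growth is covered, without a functional limit theorem for the chain or any knowledge of the rates.

The proof shows that the regression surface is nearly flat at most of its points, although its parametrization may be far from linear. This is the distinction between intrinsic and parameter-effects curvature of Bates and Watts (1980), and our measure of flatness is a form of the reach of Federer (1959). We borrow from Yomdin (1983) the device of combining Taylor polynomials on cubes with semialgebraic bounds. The polynomial case, Lemma A.4, is in the spirit of the decompositions of Kurdyka (1992).

Section 2 recalls the Markov theory and defines the function classes. Section 3 states the main results, Section 4 discusses extensions, and Section 5 concludes. All proofs of the main results are in the Appendix.

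## 2. Preliminary results

### 2.1. Markov theory

A Harris recurrent chain has a $\sigma$-finite invariant measure $\pi$. From every starting point it visits every set of positive measure infinitely often, almost surely (a.s.). Fix a set $\mathbb C$ with $0<\pi(\mathbb C)<\infty$, and put $N=N(n)=\sum_{t\le n}I(X_t\in\mathbb C)$. The ratio ergodic theorem [Meyn and Tweedie (2009), Theorem 17.3.2] states that

$$\frac1{N(n)}\sum_{t\le n}f(X_t)\to\frac{\int f\,d\pi}{\pi(\mathbb C)}\quad\text{a.s.},\qquad f\in L^1(\pi). \tag{2.1}$$

Our $N(n)$ is asymptotic to a constant multiple of the number of regenerations used by LTG. If the chain is $\beta$-null recurrent (LTG, Definition 2.2), then $\log N(n)/\log n\to\beta$ a.s. [Karlsen and Tjøstheim (2001)]. For a positive recurrent chain this holds with $\beta=1$.

### 2.2. Function classes

Let $g(x,\theta)$ be measurable in $x$ and $k\ge2$ times continuously differentiable in $\theta$ on a bounded open set $U\supset\Theta$. All derivatives are taken in $\theta$, and $\dot g$ is the gradient. Put

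$$F(x)=\max_{|\alpha|=k}\sup_{\theta\in U}|\partial^\alpha g(x,\theta)|,\qquad \bar F(x)=\max_{1\le|\alpha|\le k}\sup_{\theta\in U}|\partial^\alpha g(x,\theta)|.$$

After shrinking $U$, both are finite.

**Definition 2.1.** For $A\ge0$, we write $g\in\mathcal G(k,A)$ if there is a constant $B\ge1$ such that for every $a>A$, a.s. for all large $n$,

$$\sum_{t\le n}F^2(X_t)\le N(n)^a,\qquad \sum_{t\le n}\bar F^2(X_t)\le N(n)^B. \tag{2.2}$$

**Example 2.1 (Integrable functions).** If $\bar F\in L^2(\pi)$, then $g\in\mathcal G(k,1)$ by (2.1). The conditions of Theorem 3.1 of LTG, imposed on a neighborhood of $\Theta$, give bounded integrable envelopes for the first two derivatives. They therefore imply $g\in\mathcal G(2,1)$.

**Example 2.2 (Smooth functions of polynomial growth).** Let $X_t\in\mathbb R^q$ be positive recurrent or $\beta$-null recurrent. Suppose that for some $b>0$,

$$|X_n|=O(n^b)\ \text{a.s.},\qquad \sup_{\theta\in U}|\partial^\alpha g(x,\theta)|\le C_\alpha(1+|x|)^b\quad\text{for all }\alpha\ne0.$$

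Then $g\in\mathcal G(k,A)$ for every $k$, with $A=(1+2b^2)/\beta$ and $B=A+1$. For scalar $x$ this includes polynomials whose coefficients are smooth in $\theta$, powers $(1+\theta_1x^2)^{\theta_2}$ with $\theta_1>0$, and logistic transitions with nonzero slope. It also includes their sums and products, with parameters shared in any way.

## 3. Main results

We write $|\cdot|$ for the Euclidean norm in fixed dimension, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\mathbb R^n$. Let $G_n(\theta)=(g(X_t,\theta))_{t\le n}$, let $\dot G_n(\theta)$ be its $n\times d$ Jacobian, and let $e=(e_t)_{t\le n}$.

### 3.1. Consistency

**Assumption 3.1.** (i) $\{X_t\}$ is Harris recurrent.

(ii) For some filtration $\{\mathcal F_t\}$, $X_t$ is $\mathcal F_{t-1}$-measurable, $e_t$ is $\mathcal F_t$-measurable, $E(e_t\mid\mathcal F_{t-1})=0$ and $E(e_t^2\mid\mathcal F_{t-1})\le\sigma^2<\infty$.

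**Assumption 3.2.** (i) $\pi\{x:g(x,\theta)\ne g(x,\theta_0)\}>0$ for every $\theta\in\Theta\setminus\{\theta_0\}$.

(ii) $\pi\{x:u^\top\dot g(x,\theta_0)\neq0\}>0$ for every $u\ne0$.

**Remark 3.1.** Assumption 3.1 allows the errors to influence later regressors, so it includes autoregression. Assumption 3.2 asks only that $g$ itself identify the parameter. No limit function has to do so.

**Theorem 3.1.** *Let Assumptions 3.1 and 3.2 hold, and let $g\in\mathcal G(k,A)$ with $A<2+2k/d$.*

*(a) $\hat\theta_n\to\theta_0$ a.s.*

*(b) If also $A<k$, then for every $\varepsilon>0$,*

$$\|G_n(\hat\theta_n)-G_n(\theta_0)\|+N^{1/2}|\hat\theta_n-\theta_0|=O(N^\varepsilon)\quad a.s.$$

### 3.2. Asymptotic distribution

Define

$$V_n=\dot G_n(\theta_0)^\top\dot G_n(\theta_0),\quad Z_n=\dot G_n(\theta_0)^\top e,\quad s_{ni}^2=(V_n^{-1})_{ii},\quad \Lambda_n=L_n(\theta_0)-L_n(\hat\theta_n).$$

Define $\hat V_n$ and $\hat s_{ni}$ in the same way at $\hat\theta_n$. The vector $V_n^{-1}Z_n$ is the error of least squares in the model linearized at $\theta_0$. Let $\dim$ denote Hausdorff dimension.

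**Theorem 3.2.** *Let Assumptions 3.1 and 3.2 hold, and let $g\in\mathcal G(k,A)$ with $A<\min(k,2+2k/d)$. There is a set $\mathcal E\subset\Theta$, determined by $g$ and the path of the chain, with the following properties.*

*(a) Almost surely, $\mathcal E$ is empty if $k=2$, and*

$$\dim\mathcal E\le d-1+\frac{(A-2)_+}{k-2}<d\qquad\text{if }k\ge3.$$

*The same holds for the nonrandom set $\mathcal E^*=\{\theta:P(\theta\in\mathcal E)>0\}$.*

*(b) Almost surely on $\{\theta_0\notin\mathcal E\}$, for $i=1,\dots,d$,*

$$\frac{\hat\theta_{ni}-\theta_{0i}-(V_n^{-1}Z_n)_i}{s_{ni}}\to0,\qquad \frac{\hat s_{ni}}{s_{ni}}\to1, \tag{3.1}$$

$$\Lambda_n-Z_n^\top V_n^{-1}Z_n\to0. \tag{3.2}$$

*If $k=2$, then also*

$$V_n^{1/2}(\hat\theta_n-\theta_0)-V_n^{-1/2}Z_n\to0. \tag{3.3}$$

**Remark 3.2.** The set $\mathcal E^*$ depends only on $g$ and the law of the chain. When this law does not vary with $\theta_0$, (3.1) and (3.2) hold a.s. for Lebesgue almost every identified $\theta_0$. This remains so when the errors are correlated with later innovations of the chain.

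**Remark 3.3.** The proofs of the two theorems use $N(n)$ only through (2.2) and the lower bound (A.1). It may therefore be replaced by any path-dependent sequence tending to infinity for which both hold. For example, if (A.1) holds with $(\sum_{t\le n}\bar F^2(X_t))^{1/A}$ in place of $N$ for some $0<A<2$, then two derivatives suffice and no parameter is exceptional.

For inference, put $\hat\sigma^2=L_n(\hat\theta_n)/n$ and

$$T_{ni}=\frac{\hat\theta_{ni}-\theta_{0i}}{\hat\sigma\hat s_{ni}},\qquad h_n=\max_{t\le n}\dot g(X_t,\theta_0)^\top V_n^{-1}\dot g(X_t,\theta_0).$$

Let $e^*$ consist of $n$ independent draws from the centered residuals, and put $T^*_{ni}=(\hat V_n^{-1}\dot G_n(\hat\theta_n)^\top e^*)_i/(\hat\sigma\hat s_{ni})$.

**Corollary 3.1.** *In Theorem 3.2, let the errors be i.i.d. with variance $\sigma^2>0$ and independent of the chain, and let $\theta_0\notin\mathcal E^*$.*

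*(a) If $h_n\to0$ in probability, then*

$$T_{ni}\xrightarrow{d}\mathsf N(0,1),\qquad \Lambda_n/\hat\sigma^2\xrightarrow{d}\chi^2_d .$$

*If in addition $k=2$, then $V_n^{1/2}(\hat\theta_n-\theta_0)\xrightarrow{d}\mathsf N(0,\sigma^2I_d)$.*

*(b) With no condition on $h_n$, the bounded Lipschitz distance between the law of $T_{ni}$ given the chain and the law of $T_{ni}^*$ given the data tends to zero a.s.*

**Remark 3.4.** The condition on $h_n$ cannot be dropped from (a) even in linear regression [Huber (1973)]. Under the conditions of Theorem 3.1 of LTG, we have $h_n=O(1/N)$ and $V_n/N$ converges, so (a) recovers that theorem. With normal errors, $\sigma^2s_{ni}^2$ is the Cramér–Rao bound given the whole sample of regressors.

The next corollary has only explicit conditions.

**Corollary 3.2.** *Let Assumptions 3.1 and 3.2 and the conditions of Example 2.2 hold.*

*(a) The conclusions of Theorem 3.1 hold, and (3.1) and (3.2) hold with exceptional sets of dimension at most $d-1$.*

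*(b) Let $X_t$ be real, put $M_n^\pm=1\vee\max_{t\le n}(\pm X_t)$, and suppose that $M^\pm_{n+1}/M^\pm_n\to1$ a.s. Suppose that, up to a bounded function, each component of $\dot g(\cdot,\theta_0)$ vanishes on $(-1,1)$ and is a finite linear combination of functions $|x|^a\log^m|x|$, $m=0,1,\dots$, on each remaining half-line. Then $h_n\to0$ a.s.*

A centered random walk with finite variance satisfies the condition on $M_n^\pm$ by the strong law, because its ladder heights have finite mean [Spitzer (1960)].

### 3.3. Sharpness

**Theorem 3.3.** *There are models satisfying Assumptions 3.1 and 3.2 with each of the following properties. In (a)–(c), $\{X_t\}$ is a Gaussian random walk, and the errors are i.i.d. and independent of it. In (a), (b) and (d), the errors are standard normal.*

*(a) Given $d$, $k\ge3$ and $2\le A<k$: $g\in\mathcal G(k,A)$, and $\Lambda_n$ fails to converge in law to $\chi^2_d$ on a set of $\theta_0$ of dimension at least $d-1+(A-2)/(k-2)$.*

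*(b) Given $d$ and $k\ge2$: $g\in\mathcal G(k,k)$, and $\Lambda_n$ fails to converge in law to $\chi_d^2$ at every interior $\theta_0$.*

*(c) Given $d$ and $k\ge2$: $g\in\mathcal G(k,2+2k/d)$, and $\hat\theta_n$ does not converge to $\theta_0$ in probability.*

*(d) The law of the chain depends on $\theta_0$, $g$ is quadratic in a scalar $\theta$ and belongs to $\mathcal G(3,0)$, and (3.1) fails with positive probability at every interior $\theta_0$.*

**Remark 3.5.** With standard normal errors independent of the chain, $Z_n^\top V_n^{-1}Z_n$ is exactly $\chi_d^2$ whenever $V_n$ is invertible. Hence (3.2) fails in (a) and (b). Part (d) shows that the restriction on the law of the chain in Remark 3.2 is needed.

Jacob (2010, Proposition 3.1) states consistency with no growth restriction. In our example (c) with $d=1$, the hypotheses of that proposition hold on the event $\{1\le X_1<2\}$, and our proof applies conditionally on this event. Some restriction is therefore needed.

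## 4. Discussions and extensions

### 4.1. Joint normalization

The joint expansion (3.3) does not extend to $k\ge3$. Take a Gaussian random walk, independent normal errors, $\Theta=[1,2]^2$ and

$$g(x,\theta)=\theta_1\log(1+e^{\theta_2x})=\theta_1\theta_2x_++\theta_1\log(1+e^{-\theta_2|x|}).$$

Both parts of Corollary 3.2 apply, although the homogeneous limit identifies only $\theta_1\theta_2$.

Let $\theta_0\notin\mathcal E^*$ and $\delta=\hat\theta_n-\theta_0$. The derivative of $g$ in the direction $(\theta_{01},-\theta_{02})$ is square integrable, so $s_{ni}\ge cN^{-1/2}$ for both $i$. By Corollary 3.1, $|\delta_1\delta_2|$ is at least of order $n^{-1/2}$ in probability. Now

$$\dot G_n(\theta_0)\delta=G_n(\hat\theta_n)-G_n(\theta_0)-\delta_1\delta_2\big((X_t)_+\big)_{t\le n}+o_P(1),$$

and the last vector has norm of order $n$. By Theorem 3.1(b), $|V_n^{1/2}\delta|\to\infty$ in probability. Thus the joint statistic diverges, while both $t$-ratios and $\Lambda_n$ have their standard limits.

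### 4.2. Truncation without growth conditions

A data-driven truncation removes (2.2) altogether, at a possible cost in efficiency. Take $k=2$, a bounded positive $\pi$-integrable function $\varphi$, and $0<\kappa<1$. Put

$$I_t=I\{\bar F^2(X_t)\le N(t)^\kappa\varphi(X_t)\},$$

and let $\tilde\theta_n$ minimize $\sum_{t\le n}I_t(Y_t-g(X_t,\theta))^2$.

**Corollary 4.1.** *Let Assumptions 3.1 and 3.2 hold, and let $g$ be twice continuously differentiable in $\theta$. Then $\tilde\theta_n\to\theta_0$ a.s. If the errors are i.i.d. with variance $\sigma^2$ and independent of the chain, then*

$$\Big(\sum_{t\le n}I_t\,\dot g(X_t,\theta_0)\dot g(X_t,\theta_0)^\top\Big)^{1/2}(\tilde\theta_n-\theta_0)\xrightarrow{d}\mathsf N(0,\sigma^2I_d).$$

**Remark 4.1.** We normalize by the observed information, whereas Theorem 3.2 of LTG uses $N(n)$ times a nonrandom matrix. The latter normalization needs a further restriction on $M_n$.

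To see this, take the setting of their Corollary 3.4, where $M_n=M_0\sqrt n$, with normal errors. The statistic there is conditionally normal. Its conditional variance converges in law to a multiple of $\mathcal L/\int_0^1W_r^2I(|W_r|\le M_0)\,dr$, where $W$ is a Brownian motion and $\mathcal L$ is its local time at zero. This ratio is not constant, so the limit is a proper mixture of normal laws. We do not use that theorem.

### 4.3. Nonlinear autoregression

Theorems 3.1 and 3.2 apply with $Y_t=X_{t+1}$. When $k=2$ there are no exceptional parameters. This covers every identified Harris recurrent autoregression with $\bar F\in L^2(\pi)$. For chains as in Example 2.2, one may add terms that are linear in $\theta$ and of polynomial growth in $x$, such as a unit root term $\theta_1x$, since they do not affect $F$.

In these cases (3.3) reduces the limit law to that of the linear score. As the Dickey–Fuller case shows, that law need not be normal.

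## 5. Conclusions

For smooth identified models with Harris recurrent regressors, polynomial growth can replace integrability, homogeneity and truncation. Theorem 3.3 shows that the two growth thresholds and the dimension of the exceptional set cannot be improved.

When the rates differ widely we use more derivatives than LTG. We also require bounded conditional error variances, unlike Wang (2021, 2026). When errors influence later regressors, we obtain the linear expansion but do not identify the limit of its leading term.

## Appendix A: Proofs of the main results

Constants $C,c>0$ may change from line to line. In almost sure statements they may depend on the sample point, but never on $n$. Write $g_t=g(X_t,\cdot)$, $F_t=F(X_t)$, $\bar F_t=\bar F(X_t)$ and $G=G_n$.

For $\lambda=2^j$, *block $j$* is the set of $n$ with $\lambda\le N(n)<2\lambda$. Given $a>A$, put

$$\chi_t=I\Big\{\sum_{s\le t}F_s^2\le(2\lambda)^a,\ \sum_{s\le t}\bar F_s^2\le(2\lambda)^B\Big\}.$$

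This is predictable. Almost surely, for large $j$, it equals one for all $t\le n$ whenever $n$ is in block $j$.

We begin with five lemmas.

**Lemma A.1.** *Under Assumptions 3.1(i) and 3.2, a.s. for all large $n$,*

$$\|G(\theta)-G(\theta_0)\|^2\ge cN|\theta-\theta_0|^2\qquad\text{for all }\theta\in\Theta. \tag{A.1}$$

*In particular, $V_n\ge cNI_d$.*

*Proof.* Consider the compact set of $(r,u)$ with $r\ge0$, $|u|=1$ and $\theta_0+ru\in\Theta$. On it, define $f(x;r,u)=|g(x,\theta_0+ru)-g(x,\theta_0)|/r$, extended continuously to $r=0$.

At each $(r,u)$, the set of $x$ with $f>0$ has positive measure. By continuity, there are a neighborhood of $(r,u)$ and a set of $x$ of finite positive measure on which $f$ is bounded away from zero. Take a finite subcover and apply (2.1) to the corresponding sets. ∎

The next lemma uses the exponential supermartingale of Bercu and Touati (2008). Part (b) is a weak form of a bound of Lai and Wei (1982).

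**Lemma A.2.** *Let Assumption 3.1(ii) hold.*

*(a) Let $S\subset U$, $M\ge1$ and $\Gamma>0$ be nonrandom. Let $f_t(\theta)$, $\theta\in S$, and $H_t$ be predictable, with $\sum_tH_t^2\le\Gamma^2$, $|f_t|\le H_t$, and*

$$|f_t(\theta)-f_t(\theta')|\le MH_t|\theta-\theta'|\quad\text{whenever }|\theta-\theta'|\le2/M.$$

*Then for $x\ge d$,*

$$P\Big(\sup_{n,\theta}\Big|\sum_{t\le n}f_t(\theta)e_t\Big|>8x\Gamma\Big)\le2\sigma^2/x+CM^de^{-x/2}.$$

*(b) For predictable vectors $\phi_t$, put $W_n=I+\sum_{t\le n}\phi_t\phi_t^\top$, $\ell_n=1+\log\det W_n$ and $Q_n=|W_n^{-1/2}\sum_{t\le n}\phi_te_t|^2$. Then $Q_n=O(\ell_n^2)$ a.s.*

*Proof.* (a) The event $\Omega=\{\sum_tH_t^2(e_t^2+\sigma^2)\le x\Gamma^2\}$ has probability at least $1-2\sigma^2/x$. Let $a_t$ be predictable with $|a_t|\le H_t$. Since $e^{y-y^2/2}\le1+y+y^2/2$ for all real $y$, the process

$$\exp\Big(\Gamma^{-1}\sum_{t\le n}a_te_t-\tfrac12\Gamma^{-2}\sum_{t\le n}a_t^2(e_t^2+\sigma^2)\Big)$$

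is a supermartingale. Hence, for $l\ge0$,

$$P\Big(\Omega,\ \sup_n\Big|\sum_{t\le n}a_te_t\Big|>(l+1)x\Gamma\Big)\le2e^{-(l+1/2)x}.$$

Take nets in $S$ of mesh $2^{-l}/M$ and size at most $C(2^lM)^d$. Apply the bound to $f_t$ at each point of the net of level $0$. For $l\ge1$, apply it to $2^{l-1}(f_t(\theta)-f_t(\theta'))$, where $\theta$ has level $l$ and $\theta'$ is its nearest point of level $l-1$. The probabilities sum to at most $CM^de^{-x/2}$, and $\sum_{l\ge0}(l+1)2^{1-l}=8$. Continuity extends the bound from the nets to $S$.

(b) We have $\phi_t^\top W_t^{-1}\phi_t=1-\det W_{t-1}/\det W_t\le\ell_t-\ell_{t-1}$. Thus $E(Q_t\mid\mathcal F_{t-1})\le Q_{t-1}+\sigma^2(\ell_t-\ell_{t-1})$. It follows that $Q_t/\ell_t^2+\sigma^2/\ell_t$ is a nonnegative supermartingale, and so it is a.s. bounded. ∎

The next lemma is deterministic. It bounds a local envelope, a tool used for heavy-tailed errors by Kuchibhotla and Patra (2022), among others. A related first-order bound appears in H. Li (2026, Lemma 1). The proof uses bases of maximal determinant, the barycentric spanners of Awerbuch and Kleinberg (2008).

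**Lemma A.3.** *Let a compact set $S$ be covered by $J$ closed cubes of side $r\le1$. On these cubes, let $f_t$ be $C^k$, with derivatives of order $k$ bounded by $F_t$ and those of orders $1,\dots,k-1$ bounded by $\bar F_t$. Put*

$$S_t=\Big\{\theta\in S:\sum_{s\le t}f_s(\theta)^2\le\Delta^2\Big\},\qquad H_t=\sup_{S_t}|f_t|,$$

*with $H_t=0$ if $S_t$ is empty. Then for $0<\eta\le1/2$,*

$$\sum_tH_t^2\le C(d,k)\Big(J\Delta^2\log(1/\eta)+r^{2k}\sum_tF_t^2+\eta^2\sum_t\bar F_t^2\Big).$$

*Proof.* It suffices to treat finitely many $t$. Fix a cube $Q$ with center $z$, and let $v(\theta)=((\theta-z)^\alpha)_{0\le|\alpha|<k}\in\mathbb R^K$. Let $\mathcal V_t$ consist of the vectors $v(\theta)$, $\theta\in S_t\cap Q$, together with $\eta$ times each coordinate vector with $\alpha\ne0$.

Let $m_t$ be the largest absolute determinant of $K$ vectors from $\mathcal V_t$. While $S_t\cap Q$ is nonempty, $m_t$ is nonincreasing and lies in $[\eta^{K-1},C]$. These times therefore split into at most $C\log(1/\eta)$ intervals, on each of which $m_t$ varies by a factor of at most two.

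For one such interval, choose a maximizing basis at its last time $t^*$. Let $\theta_i\in S_{t^*}$ be the at most $K$ points that it uses. By Cramer's rule, for $t$ in the interval, every vector of $\mathcal V_t$ has coefficients of modulus at most two in this basis. Take the inner product with the vector of Taylor coefficients of $f_t$ at $z$. Taylor's theorem then gives

$$\sup_{S_t\cap Q}|f_t|\le2\sum_i|f_t(\theta_i)|+Cr^kF_t+C\eta\bar F_t.$$

Square, and bound the maximum of the first term over the cubes by its sum. Then sum over $t$. Each choice of cube, interval and $i$ contributes at most $C\Delta^2$, because $\theta_i\in S_{t^*}$. ∎

We turn to the geometry. Define the linear functionals

$$\delta_{z,y}f=f(y)-f(z),\qquad\partial_{y,v}f=\dot f(y)^\top v,$$

and let $\Xi(z,y)=\{\delta_{z,y}\}\cup\{\partial_{y,v}:v\in\mathbb R^d\}$. They act componentwise on vector functions. We write $\bar\xi\in\mathbb R^d$ for the value of a functional $\xi$ on the identity map, so $\bar\xi$ is $y-z$ or $v$ for $\xi\in\Xi(z,y)$.

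The next lemma says that, at most points of a polynomial surface, nearby chords and tangent vectors are close to the tangent plane. The constants do not depend on the coefficients or on the number of polynomials.

**Lemma A.4.** *Let $\{p_l\}$ be a finite family of polynomials of degree at most $m$ on $\mathbb R^d$ that includes $\mu z_1,\dots,\mu z_d$, where $\mu>0$. Put $|\xi|_*^2=\sum_l(\xi p_l)^2$. Divide a cube of side $Js$ into $J^d$ cubes of side $s$. For all but $CJ^{d-1}$ of these cubes, every point $z$ of the cube satisfies*

$$\min_u|\xi-\partial_{z,u}|_*\le\frac C{\mu s}\,|\delta_{z,y}|_*\,|\xi|_*\qquad\text{for all }y\in\mathbb R^d,\ \xi\in\Xi(z,y). \tag{A.2}$$

*Here $C$ depends only on $d$ and $m$.*

*Proof.* After an orthogonal transformation, $|\xi|_*=|\xi P|$ for a polynomial map $P:\mathbb R^d\to\mathbb R^K$ of degree at most $m$, where $K=\binom{m+d}d$. It satisfies $|\xi P|\ge\mu|\bar\xi|$. For a set $I$ of $d$ coordinates, let $P_I$ be the corresponding part of $P$, and let $q_I=\det\dot P_I$.

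*Step 1: injectivity.* Suppose that $q_I\not\equiv0$. Let $\nu(z)$ count the points $y$ that precede $z$ lexicographically and satisfy $P_I(y)=P_I(z)$ and $q_I(y)\ne0$. By Bézout's bound on nonsingular solutions, $\nu\le m^d$.

By the Tarski–Seidenberg theorem, $\nu(z)$ is determined by the signs of finitely many polynomials in $z$ and the coefficients of $P_I$, and the list depends only on $d$ and $m$. [See Bochnak, Coste and Roy (1998) for both facts.] Substitute the coefficients, and let $r_I$ be the product of those polynomials that do not vanish identically in $z$.

On a connected set where $q_Ir_I\ne0$, the function $\nu$ is constant. Distinct nonsingular points with the same image have different values of $\nu$. Hence $P_I$ is injective on such a set.

*Step 2: the excluded cubes.* Let $\mathcal Q$ consist of all the nonzero $q_I$ and the corresponding $r_I$. Their number and degrees are bounded. Put $\tau=8ds$. Call $z^*$ *typical* if, for all $q\in\mathcal Q$ and all $\alpha$,

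$$q(z^*)\ne0,\qquad|\partial^\alpha q(z^*)|\le\tau^{-|\alpha|}|q(z^*)|.$$

For a nonzero univariate polynomial $f$ of degree $p$, the inequality $|f'/f|>1/\tau$ can hold only within distance $p\tau$ of a complex root. Apply this along coordinate lines to all nonzero derivatives of each $q$. By Fubini's theorem, the points of the large cube that are not typical have volume at most $Cs(Js)^{d-1}$. So all but $CJ^{d-1}$ small cubes contain a typical point.

Let $z$ lie in a small cube with a typical point $z^*$, and let $\mathbb B$ be the closed ball of radius $s$ about $z$. On $\mathbb B$, Taylor expansion at $z^*$ gives $|q(y)/q(z^*)-1|\le e^{1/4}-1<1/3$ and $|\dot q(y)|\le C|q(z^*)|/s$. Therefore

$$\tfrac12\le\frac{q(y)}{q(z)}\le2,\qquad\Big|\frac{q(y)}{q(z)}-1\Big|\le\frac{C|y-z|}s\qquad(y\in\mathbb B,\ q\in\mathcal Q).$$

*Step 3: flatness.* Choose $I$ to maximize $|q_I(z)|$, which is then positive. Put $T(y)=\dot P(y)\dot P_I(y)^{-1}$. Its nonzero entries are ratios $\pm q_{I'}(y)/q_I(y)$. Thus, on $\mathbb B$,

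$$|T(y)|\le C,\qquad|T(y)-T(z)|\le C|y-z|/s,\qquad|\dot P_I(y)^{-1}|\le C/\mu.$$

The range of $T(z)$ is that of $\dot P(z)$.

Let $\Delta=|P(y)-P(z)|$. If $\Delta\ge c\mu s$, then (A.2) holds with $u=0$. Otherwise, with $c$ small, $|y-z|\le\Delta/\mu<s$. Put $b=\xi P_I$, so that $|b|\le|\xi|_*$.

If $\xi=\partial_{y,v}$, then $\xi P=T(y)b$. This is within $C\Delta|b|/(\mu s)$ of $T(z)b$, as required.

If $\xi=\delta_{z,y}$, solve $\gamma'=\dot P_I(\gamma)^{-1}b$ with $\gamma(0)=z$. The speed is at most $C\Delta/\mu<s$, so $\gamma$ exists on $[0,1]$ and stays in $\mathbb B$. We have $P_I(\gamma(1))=P_I(y)$, and Step 1 gives $\gamma(1)=y$. Hence $\xi P=\int_0^1T(\gamma(t))b\,dt$, which is again within $C\Delta|b|/(\mu s)$ of $T(z)b$. ∎

We can now define the exceptional set. For $w\in(0,\infty)^d$, put

$$\|\xi\|_w^2=\|\xi G_n\|^2+\sum_{i=1}^dw_i^2\bar\xi_i^{\,2}.$$

The weights will let us compare each coordinate with its own standard error. Call $z\in\Theta$ *regular* if there is $c\in(0,1/2)$ such that, for all large $n$,

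$$\min_u\|\xi-\partial_{z,u}\|_w\le N^{-c}\|\delta_{z,y}\|_w\|\xi\|_w \tag{A.3}$$

whenever $w\in[N^{1/2},N^B]^d$, $|y-z|\le N^{-1/2+c}$ and $\xi\in\Xi(z,y)$. Let $\mathcal E$ be the set of points that are not regular. By continuity, regularity reduces to countably many inequalities, so it is jointly measurable in $z$ and the path.

**Lemma A.5.** *If $g\in\mathcal G(k,A)$ with $A<k$, then $\mathcal E$ satisfies the bounds of Theorem 3.2(a) a.s.*

*Proof.* If $k=2$, take $A<a<2$ and $u=\bar\xi$. The left side of (A.3) is then at most

$$CN^{a/2}|y-z||\bar\xi|\le CN^{a/2-1}\|\delta_{z,y}\|_w\|\xi\|_w.$$

So every point is regular.

Let $k\ge3$ and $\max(A,2)<a<k$. Work in block $j$ with $j$ large. Put $J=\lceil\lambda^\varepsilon\rceil$, and define $\rho_0$ by $\lambda^{a/2}\rho_0^{k-2}=\lambda J^{-2}$. For small $\varepsilon>0$ we have $J^2\lambda^{-1/2}\le\rho_0\to0$.

*Step 1: one cube.* Let $Q$ be a cube with center $z_Q$ and side $\rho\in[J^2\lambda^{-1/2},\rho_0]$, whose concentric triple $3Q$ lies in $U$. Put $\mu=\lambda J^{-2}\rho\ge\lambda^{1/2}$ and $s=\rho/J$. Write $G=P+R$, where $P$ is the Taylor polynomial of degree $k-1$ at $z_Q$. On $3Q$,

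$$\|\dot R\|\le C\mu,\qquad\|\ddot R\|\le C\lambda J^{-2}. \tag{A.4}$$

Apply Lemma A.4 to the family consisting of the components of $P$, the functions $w_iz_i$ and $\mu z_i$, and the monomials $(z-z_Q)^\alpha$ with $1\le|\alpha|<k$.

The excluded subcubes depend on $n$ and $w$, but few choices matter. For a functional $\xi$ that annihilates constants, $|\xi|_*^2=x^\top W_{n,w}x$, where $x$ lists the values of $\xi$ on these monomials and $I\le W_{n,w}\le\lambda^CI$. Rounding the $w_i$ to powers of two changes this form by a factor of at most four, and leaves $O(j^d)$ values of $w$.

For fixed $w$, the matrix increases with $n$. Also, $W\le W'$ and $\det W'\le2\det W$ imply $W'\le2W$. So all the forms are equivalent, within a fixed factor, to one of $O(j^{d+1})$ of them. Inequality (A.2) survives such a change with a larger constant. Hence it holds for all $n$ in the block and all $w$, outside at most $Cj^{d+1}J^{d-1}$ subcubes. Call these subcubes *bad*.

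Let $z$ be in a subcube that is not bad, and let $|y-z|\le\rho$ and $\xi\in\Xi(z,y)$. Since $|\bar\xi|\le\lambda^{-1/2}\|\xi\|_w$, (A.4) gives

$$|\xi|_*\le\|\xi\|_w+C\mu|\bar\xi|\le C\mu\lambda^{-1/2}\|\xi\|_w.$$

Let $\xi'=\xi-\partial_{z,u}$, with $u$ from (A.2). Then $\xi'R=\dot R(z)(\bar\xi-u)+(\xi R-\dot R(z)\bar\xi)$, and so

$$\|\xi'R\|\le C|\xi'|_*+C\lambda J^{-2}|y-z||\bar\xi|.$$

Combining these bounds,

$$\|\xi'\|_w\le|\xi'|_*+\|\xi'R\|\le C\Big(\frac{\mu}{\lambda s}+J^{-2}\Big)\|\delta_{z,y}\|_w\|\xi\|_w\le\frac CJ\|\delta_{z,y}\|_w\|\xi\|_w.$$

Thus (A.3) holds at $z$ throughout the block, with $c=\varepsilon/2$.

*Step 2: iteration.* Cover $\Theta$ by $C\rho_0^{-d}$ cubes of side $\rho_0$ that meet it. Apply Step 1 to each, then to each bad subcube, and so on. Stop at the first generation $l$ with $\rho_l=\rho_0J^{-l}<J^2\lambda^{-1/2}$. Then $l\le1+1/(2\varepsilon)$, so the number of bad cubes that remain is

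$$b_j\le C\rho_0^{-d}(Cj^{d+1}J^{d-1})^l=\lambda^{o(1)}\rho_0^{-1}\rho_l^{1-d}.$$

Every point of $\mathcal E$ lies in one of these cubes for infinitely many $j$. Moreover,

$$b_j\rho_l^{d-1+\gamma}\le\lambda^{\frac{a-2+4\varepsilon}{2(k-2)}-\frac{\gamma(1-4\varepsilon)}2+o(1)}.$$

If $\gamma>(A-2)_+/(k-2)$, we can choose $a$ and $\varepsilon$ so that this is summable in $j$. Then $\mathcal E$ has zero Hausdorff measure in dimension $d-1+\gamma$. ∎

**Proof of Theorem 3.1.** Choose $a>A$ and $0<b<2/d$ with $a<2+kb$. For (a), take $\kappa<1/2$ so close to $1/2$ that $a/(2\kappa)<2+kb$. For (b), require $a<k$ and take any $\kappa>0$. Put $D=G(\hat\theta_n)-G(\theta_0)$. By (A.1), it suffices to prove that $\|D\|\le N^\kappa$ eventually.

Fix $j$ and a power of two $\Delta\ge\lambda^\kappa$. Put

$$S=\{\theta\in\Theta:|\theta-\theta_0|\le j\Delta\lambda^{-1/2}\},\qquad\rho=\min(1,\Delta\lambda^{-1/2}),\qquad r=\rho\Delta^{-b}.$$

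For large $j$, the set $S$ is covered by $Cj^d\Delta^{bd}$ cubes of side $r$ inside $U$. In case (a), $\lambda^ar^{2k}\le\Delta^{a/\kappa-2kb}$. In case (b),

$$\lambda^ar^{2k}\le(\lambda\rho^2)^a\Delta^{-2kb}\le\Delta^{2a-2kb}.$$

Both exponents are less than four, and so is $2+bd$.

Apply Lemma A.3 to $f_t=\chi_t(g_t-g_t(\theta_0))$ with $\eta=\lambda^{-B}$. Since $j\le C\log\Delta$, we obtain, with nonrandom constants,

$$\sum_t(H_t+\eta\chi_t\bar F_t)^2\le C\Delta^{4-4c}.$$

The envelope $H_t$ is predictable, being the limit as $m\to\infty$ of $\sup_S\{|f_t|-m(\sum_{s\le t}f_s^2-\Delta^2)_+\}$.

Let $f_t^\circ$ be $f_t$ clipped to $[-H_t,H_t]$. Apply Lemma A.2(a) with envelope $H_t+\eta\chi_t\bar F_t$, $M=\sqrt d/\eta$ and $x=\Delta^c$. Outside an event of probability at most $C\Delta^{-c}$,

$$\sup_{n,\,\theta\in S}\Big|\sum_{t\le n}f_t^\circ(\theta)e_t\Big|\le C\Delta^{2-c}.$$

These probabilities are summable over $\Delta$ and $j$. So a.s. the bound holds for all large $j$ and all such $\Delta$.

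Suppose that $n$ is in such a block and $\|D\|>\lambda^\kappa$. Choose $\Delta$ with $\Delta/2<\|D\|\le\Delta$. By (A.1), $\hat\theta_n\in S_t$ for all $t\le n$, so the clipping has no effect at $\hat\theta_n$. The inequality $L_n(\hat\theta_n)\le L_n(\theta_0)$ now gives

$$\Delta^2/4<\|D\|^2\le2\langle e,D\rangle\le C\Delta^{2-c}.$$

This is impossible for large $j$. ∎

**Proof of Theorem 3.2.** (a) Lemma A.5 gives the claims for $\mathcal E$, and for $\mathcal E^*$ when $k=2$. Suppose that the Borel set $\mathcal E^*$ had dimension above the bound. By Frostman's lemma, it would carry a probability measure that vanishes on every set whose dimension is at most that bound. This measure would give $\mathcal E$ mass zero a.s., which contradicts Fubini's theorem.

(b) Write $\dot G=\dot G_n(\theta_0)$, and let $\Pi$ be the projection on its range. Put $s_i=s_{ni}$, $\delta=\delta_{\theta_0,\hat\theta_n}$ and $D=\delta G$. By Theorem 3.1, $\|D\|+N^{1/2}|\bar\delta|=O(N^\varepsilon)$ for every $\varepsilon>0$. Let $\zeta$ denote any quantity that is $O(N^{-c})$ for some $c>0$.

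*Step 1: the noise.* Write $G=P+R$, with $P$ the Taylor polynomial of degree $k-1$ at $\theta_0$. Take $A<a<k$ and a small $\varepsilon>0$, and consider the ball of radius $\rho=\lambda^{-1/2+\varepsilon}$ about $\theta_0$. On it, apply Lemma A.2(a) to $\chi_t\partial_iR_t$, with $H_t=C\chi_tF_t\rho^{k-1}$, $M=1/\rho$ and $x=\lambda^\varepsilon$. By the Borel–Cantelli lemma, eventually and uniformly on the ball,

$$\|\dot R\|+|\dot R^\top e|\le C\lambda^{\varepsilon+a/2}\rho^{k-1}=\zeta N^{1/2}.$$

Let $\Phi$ be the matrix whose rows are the nonconstant Taylor coefficients of the $g_t$ at $\theta_0$. Lemma A.2(b) and (2.2) give

$$|\langle e,\Phi x\rangle|\le C\log N\,(\|\Phi x\|+|x|)\qquad\text{for all }x.$$

In particular, $\|\Pi e\|=O(\log N)$.

For $\xi\in\Xi(\theta_0,\hat\theta_n)$ and $\xi'=\xi-\partial_{\theta_0,u}$, we have $\xi'G=\Phi x+\xi R$ with $|x|\le C(|\bar\xi|+|u|)$. Hence

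$$|\langle e,\xi'G\rangle|\le C\log N\,\|\xi'G\|+\zeta N^{1/2}(|\bar\xi|+|u|). \tag{A.5}$$

*Step 2: the weights.* Suppose that $\theta_0$ is regular. Put $w_i^*=\max(N^{1/2},1/s_i)$. Then $w_i^*\le N^B$ by (2.2), and $w_i^*s_i\le C$ by Lemma A.1.

Let $w$ lie in the box $\prod_i[N^{1/2},w_i^*]$. Since $|u_i|\le s_i\|\dot Gu\|$, we have $\|\partial_{\theta_0,u}\|_w\le C\|\dot Gu\|$. With the minimizing $u$ in (A.3), the triangle inequality gives

$$\|\xi\|_w\le\|\xi'\|_w+C(\|\xi G\|+\|\xi'\|_w)\le C_1\|\xi G\|+C_1N^{-c}\|\delta\|_w\|\xi\|_w. \tag{A.6}$$

Taking $\xi=\delta$ shows that $\|\delta\|_w$ cannot lie in the nonempty interval $(2C_1\|D\|,\,N^c/(2C_1))$. At the lowest corner of the box it is $O(N^\varepsilon)$ for every $\varepsilon$, and it is continuous in $w$. Hence $\|\delta\|_{w^*}\le2C_1\|D\|$. Then (A.6) gives $\|\xi\|_{w^*}\le2C_1\|\xi G\|$ for every $\xi$.

Let $u(\xi)$ be the minimizer in (A.3) at $w^*$. It is linear in $\xi$, being given by an orthogonal projection, and $|\bar\xi|+|u(\xi)|\le CN^{-1/2}\|\xi G\|$. From (A.3) and (A.5),

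$$\|\xi G-\dot Gu(\xi)\|+|\langle e,\xi G-\dot Gu(\xi)\rangle|+\max_i\frac{|\bar\xi_i-u_i(\xi)|}{s_i}\le\zeta\|\xi G\|. \tag{A.7}$$

*Step 3: the expansions.* Apply (A.7) to $\xi=\partial_{\hat\theta_n,v}$. The linear map $v\mapsto u=u(\xi)$ satisfies $\|\dot Gu\|=(1+\zeta)\|\dot G_n(\hat\theta_n)v\|$. By Step 2, $\dot G_n(\hat\theta_n)$ has full rank, so this map is a bijection. Now

$$s_i=\max\{u_i:\|\dot Gu\|=1\},\qquad\hat s_{ni}=\max\{v_i:\|\dot G_n(\hat\theta_n)v\|=1\}.$$

So (A.7) gives $\hat s_{ni}/s_i=1+\zeta$.

Eventually $\hat\theta_n$ is interior, and then $\langle e-D,\dot G_n(\hat\theta_n)v\rangle=0$ for all $v$. By (A.7), $|\langle e-D,\dot Gu\rangle|\le\zeta\|\dot Gu\|$ for all $u$. That is, $\|\Pi(e-D)\|=\zeta$.

Next apply (A.7) to $\delta$, and put $u^*=u(\delta)$. We obtain

$$\|D-\dot Gu^*\|=\zeta,\qquad\|\dot Gu^*-\Pi e\|=\zeta,\qquad|\bar\delta_i-u_i^*|=\zeta s_i.$$

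Since $\Pi e=\dot GV_n^{-1}Z_n$, this proves (3.1). Also,

$$\Lambda_n=2\langle e,D\rangle-\|D\|^2=2\langle\Pi e,\dot Gu^*\rangle-\|D\|^2+\zeta=\|\Pi e\|^2+\zeta,$$

which is (3.2). If $k=2$, then $\|D-\dot G\bar\delta\|\le CN^{a/2}|\bar\delta|^2\to0$, and (3.3) follows. ∎

**Proof of Corollary 3.1.** Since $\|D\|^2=o(n)$, we have $\hat\sigma^2\to\sigma^2$ a.s.

(a) Given the chain, $V_n^{-1/2}Z_n=\sum_ta_{nt}e_t$ with $\sum_ta_{nt}a_{nt}^\top=I_d$ and $\max_t|a_{nt}|^2=h_n$. Apply Lindeberg's theorem and Theorem 3.2.

(b) Let $b$ be the $i$th column of $\dot GV_n^{-1}/s_i$, and let $\hat b$ be its analogue at $\hat\theta_n$. Both are unit vectors, and $\langle b,\dot Gu\rangle=u_i/s_i$. Also $\hat b=\dot G_n(\hat\theta_n)v$ with $v_i=\hat s_{ni}$. So (A.7) gives $\langle b,\hat b\rangle\to1$. Given almost any path of the chain, $T_{ni}=\langle b,e\rangle/\sigma+o_P(1)$, while $T^*_{ni}=\langle\hat b,e^*\rangle/\hat\sigma$.

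We finish with the coupling of Bickel and Freedman (1981). Let $\omega_n$ be the quadratic Wasserstein distance between the law of $e_1$ and the empirical law of the centered residuals. The strong law and $\|D\|^2=o(n)$ give $\omega_n\to0$ a.s. Couple $e^*$ optimally, coordinate by coordinate, with a fresh copy $e'$ of $e$. Given the data, the mean square of $\langle\hat b,e^*\rangle-\langle b,e'\rangle$ is at most $2\omega_n^2+2\sigma^2\|\hat b-b\|^2$, which tends to zero. ∎

**Proof of Corollary 3.2.** (a) The constants $A$ and $B$, and hence the set $\mathcal E$, do not depend on $k$. Let $k\to\infty$.

(b) We have $h_n=\max_{|u|=1}h_n(u)$, where $h_n(u)=\max_{t\le n}(u^\top\dot g_t(\theta_0))^2/u^\top V_nu$. Write $u^\top\dot g(\cdot,\theta_0)=p_u+r_u$, where $p_u$ is the combination of powers and logarithms and $|r_u|\le C$. Let $m_u$ be the maximum of $|p_u|$ on $[-M_n^-,M_n^+]$, and fix a large $K$. If $m_u\le K$, then $h_n(u)\le CK^2/N$ by Lemma A.1.

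If $m_u>K$, the maximum is attained at a point $x$, say positive, and $x\to\infty$ as $K\to\infty$, uniformly in $u$ and $n$. The function $s\mapsto p_u(e^s)$ lies in a fixed finite-dimensional translation-invariant space. Its derivative on $[\log x-1,\log x]$ is therefore at most $Cm_u$ in modulus. Hence $|p_u+r_u|\ge m_u/4$ on $[e^{-c}x,x]$.

Since $M_{t+1}^+/M_t^+\to1$, the number $\nu$ of record values of the chain in this interval tends to infinity with $x$. All of them occur by time $n$, so $h_n(u)\le C/\nu$. Let $n\to\infty$ and then $K\to\infty$. ∎

**Proof of Theorem 3.3.** Take $\Theta=[-1,1]^d$, a large integer $\lambda_1$, and $\lambda_{j+1}=2^{\lambda_j}$. Write $\lambda=\lambda_j$ and $K=\exp\sqrt{\log\lambda}$. Let $\ell$ denote any quantity that is bounded by a fixed power of $\log\lambda$ with probability tending to one. Thus $K=\lambda^{o(1)}$, while $\ell/K\to0$ in probability.

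For (a)–(c), let the walk start at zero and have standard normal steps, and take $\mathbb C=[1,2)$. Put $g(x,\theta)=\theta_i$ on $[i,i+1)$ for $i=1,\dots,d$. This gives Assumption 3.2. We define $g$ below on the sets $\mathbb A_j=\{\lambda_j/j\le|x|\le j\lambda_j\}$, and put $g=0$ elsewhere.

Almost surely, $\max_{t\le n}|X_t|\le n^{1/2+o(1)}$ and $N=n^{1/2+o(1)}$. Therefore, for $b\ge0$,

$$\bar F\le\lambda_j^{b+o(1)}\text{ on }\mathbb A_j\quad\Longrightarrow\quad g\in\mathcal G(k,2+2b). \tag{A.8}$$

Consider the time $n=\lambda^2$. Call an observation *new* if $X_t\in\mathbb A_j$, and *old* if $|X_t|\le j\lambda_{j-1}$. We use the bound $P(|X_t|\le x)\le x/\sqrt t$, Kolmogorov's inequality, and the convergence in law of $N(n)/\sqrt n$ to a positive variable. They show that, with probability tending to one:

- the number $m$ of new observations is at least $\lambda^2/2$;
- there are at most $\ell\lambda$ old observations, and $N\ge\lambda/\ell$;
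- all other observations have $g=0$.

In each construction, $g$ and its first three derivatives are bounded at old observations by a power of $\lambda_{j-1}=\log_2\lambda$.

*Common part of (a) and (b).* On $\mathbb A_j$ we take $g=f(\theta_1)$, with $f$ depending on $j$. The coordinates $\theta_2,\dots,\theta_d$ then contribute an independent $\chi^2_{d-1}+o_P(1)$ to $\Lambda_n$.

Let $H(\theta_1)$ be the vector of regression values at the old observations outside $[2,d+1)$. Put $x=\theta_1-\theta_{01}$ and $v=\sqrt m\,(f(\theta_1)-f(\theta_{01}))$. The contribution of $\theta_1$ to $\Lambda_n$ is the maximum of

$$\Psi(x)+2Zv-v^2,\qquad\Psi(x)=2\langle e,H(\theta_1)-H(\theta_{01})\rangle-\|H(\theta_1)-H(\theta_{01})\|^2. \tag{A.9}$$

Here $Z$ is standard normal and independent of the chain and the old errors. The last squared norm is at least $Nx^2$. Bounding a supremum by one value plus the integral of the derivative gives

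$$\sup_{\theta_1}\big(\|H'\|+\|H''\|+|\langle e,H'\rangle|+|\langle e,H''\rangle|\big)\le\ell\lambda^{1/2}. \tag{A.10}$$

*(a)* Let $\gamma=(A-2)/(k-2)$, $\omega=\lceil\lambda^{\gamma/2}\rceil$ and $f(\theta_1)=K\omega^{-2}\cos(2\pi\omega\theta_1)$. By (A.8), $g\in\mathcal G(k,A)$. Suppose that for all large $j$, $\theta_{01}$ is within $\lambda^{-1/2}K^{-1}$ of a point $\theta^*\in\omega^{-1}\mathbb Z$. Then $v\le C/K$ for every $\theta_1$.

At the maximizer, (A.9) is nonnegative, so (A.10) gives $\lambda^{1/2}|x|+|v|\le\ell$. As $\gamma<1$, it follows that $\omega|\theta_1-\theta^*|\to0$ in probability. Hence

$$-v\ge c\lambda K(\theta_1-\theta^*)^2-C/K.$$

This improves the bound to $|x|\le\ell(\lambda K)^{-1/2}$, and so $\Psi(x)\le o_P(1)$. Thus

$$\Lambda_n\le\chi_{d-1}^2+\min(Z,0)^2+o_P(1),$$

with independent summands. This rules out the limit $\chi^2_d$.

If $\gamma=0$, the point $\theta_{01}=0$ qualifies. If $0<s<\gamma$, so does every point that lies within $\omega_j^{-1/s}$ of $\omega_j^{-1}\mathbb Z$ for all large $j$. For integers $\omega_j$ with $\omega_{j+1}\ge\max(\omega_j^j,4\omega_j^{1/s})$, such points form a set of dimension $s$ [Falconer (2003), Example 4.7]. The other $d-1$ coordinates are free, which proves (a).

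*(b)* Let $\omega=K\lambda^{1/2}$ and $f(\theta_1)=K\lambda^{-1}\cos(2\pi\omega\theta_1)$. By (A.8), $g\in\mathcal G(k,k)$. By (A.10), uniformly for $|x|\le\ell\lambda^{-1/2}$,

$$\Psi(x)=Z_0^2-\|H'(\theta_{01})\|^2(x-x_0)^2+o_P(1).$$

Here $Z_0=\langle e,H'(\theta_{01})\rangle/\|H'(\theta_{01})\|$ is standard normal, and $x_0=Z_0/\|H'(\theta_{01})\|$. So $\Psi=Z_0^2+o_P(1)$ on the window $|x-x_0|\le1/\omega$.

On this window the cosine takes all its values. Thus $v$ covers $[0,K/2]$ or $[-K/2,0]$, on a side that is determined by $\theta_0$ and $j$. Choosing the best such $v$ gives

$$\Lambda_n\ge\chi_d^2+\max(\pm Z,0)^2+o_P(1),$$

with independent summands. This rules out the limit $\chi^2_d$ at every interior $\theta_0$.

*(c)* Let $\theta_0=0$, and let the errors be symmetric with $P(|e_t|>u)\sim u^{-2}(\log u)^{-2}$. Their variance is finite. Put $J=\lceil(\lambda K^2)^{1/d}\rceil^d$. Choose smooth functions $\psi_1,\dots,\psi_J$ with values in $[0,1]$, maximum one and disjoint supports in $[1/2,1]^d$, whose derivatives of each order $p$ are $O(J^{p/d})$.

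Divide $\mathbb A_j$ into $J$ classes, according to the interval $[(i-1)/J,i/J)$ that contains the fractional part of $x$. Put $g=K\psi_i(\theta)$ on class $i$. By (A.8), $g\in\mathcal G(k,2+2k/d)$.

Given the past, an observation falls in a given class with probability at most $2/J$. By Chernoff's bound, every class contains at most $4\lambda^2/J$ observations, with probability tending to one. The largest new $|e_t|$ exceeds $\lambda/\log^2\lambda$ with probability tending to one.

Condition on the chain and on all $|e_t|$. With probability at least $1/4$, that largest error is positive and the other errors in its class have a nonnegative sum. At the peak of the corresponding $\psi_i$, the new observations then lower the loss by at least

$$2K\lambda/\log^2\lambda-4\lambda.$$

Outside $[1/2,1]^d$ they do not lower it at all. The old observations change it by at most $\ell\lambda$, uniformly in $\theta$. Hence $\hat\theta_n\in[1/2,1]^d$ with probability at least $1/4-o(1)$.

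*(d)* Generate the data in cycles, using i.i.d. variables $T$ with $P(T=\lambda_j)=\lambda_j^{-1/2}$ and $T=0$ otherwise.

- If $T=0$, the cycle is one observation with $g=\theta$.
- If $T>0$, it starts with $T$ observations with $g=\theta$, whose responses have mean $\bar Y$. These are followed by $T$ observations with $g=T(\theta-\bar Y)^2$.

Let $X_t$ record $T$, the position in the cycle, and the sum of the responses already seen in its first half. The state $T=0$ is an atom that is reached a.s. from every state. So the chain is Harris recurrent, and we take this atom as $\mathbb C$.

By the Borel–Cantelli lemma, the first $m$ cycles have lengths at most $m^{2+o(1)}$. They contain a number of visits to $\mathbb C$ of order $m$. Since also $\max_{t\le n}|e_t|=O(\log n)$, we get $g\in\mathcal G(3,0)$.

Consider the time $n=2\lambda$. With probability tending to one, it lies in the last quarter of the first cycle with $T=\lambda$, and all earlier cycles are shorter. The loss from this cycle is symmetric about $\bar Y$.

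The number of earlier cycles is of exact order $\lambda^{1/2}$ in probability. Their loss $L^\circ$ has second derivative at most $\ell\lambda^{1/2}$ in modulus. Its first derivative at $\theta_0$ contains a conditionally independent normal term from the one-step cycles, with variance of order $\lambda^{1/2}$. So this derivative exceeds $\lambda^{1/5}$ in modulus with probability tending to one, and $L^\circ$ is strictly monotone on $|\theta-\theta_0|\le\lambda^{-1/3}$.

Theorem 3.1(b) and $\|D\|\ge\lambda^{1/2}|\hat\theta_n-\theta_0|$ show that this interval contains both $\hat\theta_n$ and $2\bar Y-\hat\theta_n$. Hence $\hat\theta_n$ lies on the side of $\bar Y$ on which $L^\circ$ is smaller. That side is determined by the earlier cycles, which are independent of $\bar Y-\theta_0\sim\mathsf N(0,1/\lambda)$. Therefore $|\hat\theta_n-\theta_0|\ge|\bar Y-\theta_0|$ with probability at least $1/2-o(1)$.

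Since $V_n\ge2\lambda^3(\bar Y-\theta_0)^2$, on this event $|\hat\theta_n-\theta_0|/s_{n1}$ is at least of order $\lambda^{1/2}$ in probability. But $V_n^{-1/2}Z_n=O(\log N)$ by Lemma A.2(b), so (3.1) fails. ∎

**Proof of Corollary 4.1.** Apart from smoothness, the proofs of Theorems 3.1 and 3.2 use only (A.1), (2.2) and the predictability of $g_t$. Apply them to $g_t=I_tg(X_t,\cdot)$.

The sets in the proof of Lemma A.1 can be chosen so that $\bar F^2/\varphi$ is bounded on them. All late visits to these sets are then retained, so (A.1) holds. By (2.1),

$$\sum_{t\le n}I_t\bar F_t^2\le N^\kappa\sum_{t\le n}\varphi(X_t)=O(N^{1+\kappa}).$$

So the case $k=2$ applies, with $A=1+\kappa$. Finally $h_n=O(N^{\kappa-1})\to0$, and Lindeberg's theorem gives the normal limit. ∎

## References

Awerbuch, B. and Kleinberg, R. (2008). Online linear optimization and adaptive routing. *J. Comput. System Sci.* **74** 97–114.

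Bates, D. M. and Watts, D. G. (1980). Relative curvature measures of nonlinearity. *J. Roy. Statist. Soc. Ser. B* **42** 1–25.

Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. *Ann. Appl. Probab.* **18** 1848–1869.

Bickel, P. J. and Freedman, D. A. (1981). Some asymptotic theory for the bootstrap. *Ann. Statist.* **9** 1196–1217.

Bochnak, J., Coste, M. and Roy, M.-F. (1998). *Real Algebraic Geometry*. Springer.

Chan, N. and Wang, Q. (2015). Nonlinear regressions with nonstationary time series. *J. Econometrics* **185** 182–195.

Chang, Y., Park, J. Y. and Phillips, P. C. B. (2001). Nonlinear econometric models with cointegrated and deterministically trending regressors. *Econom. J.* **4** 1–36.

Falconer, K. (2003). *Fractal Geometry*, 2nd ed. Wiley.

Federer, H. (1959). Curvature measures. *Trans. Amer. Math. Soc.* **93** 418–491.

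Hu, Z., Phillips, P. C. B. and Wang, Q. (2021). Nonlinear cointegrating power function regression with endogeneity. *Econometric Theory* **37** 1173–1213.

Huber, P. J. (1973). Robust regression: Asymptotics, conjectures and Monte Carlo. *Ann. Statist.* **1** 799–821.

Jacob, C. (2010). Conditional least squares estimation in nonstationary nonlinear stochastic regression models. *Ann. Statist.* **38** 566–597.

Jennrich, R. I. (1969). Asymptotic properties of non-linear least squares estimators. *Ann. Math. Statist.* **40** 633–643.

Jin, C. and Wang, Q. (2024). Weighted nonlinear regression with nonstationary time series. *Statist. Sinica* **34**.

Karlsen, H. A. and Tjøstheim, D. (2001). Nonparametric estimation in null recurrent time series. *Ann. Statist.* **29** 372–416.

Kuchibhotla, A. K. and Patra, R. K. (2022). On least squares estimation under heteroscedastic and heavy-tailed errors. *Ann. Statist.* **50** 277–302.

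Kurdyka, K. (1992). On a subanalytic stratification satisfying a Whitney property with exponent 1. *Lecture Notes in Math.* **1524** 316–322.

Lai, T. L. (1994). Asymptotic properties of nonlinear least squares estimates in stochastic regression models. *Ann. Statist.* **22** 1917–1930.

Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* **10** 154–166.

Li, D., Tjøstheim, D. and Gao, J. (2016). Estimation in nonlinear regression with Harris recurrent Markov chains. *Ann. Statist.* **44** 1957–1987.

Li, H. (2026). Adaptive control for general nonlinear stochastic systems. arXiv:2610.35182.

Meyn, S. and Tweedie, R. L. (2009). *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge Univ. Press.

Park, J. Y. and Phillips, P. C. B. (2001). Nonlinear regressions with integrated time series. *Econometrica* **69** 117–161.

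Skouras, K. (2000). Strong consistency in nonlinear stochastic regression models. *Ann. Statist.* **28** 871–879.

Spitzer, F. (1960). A Tauberian theorem and its probability interpretation. *Trans. Amer. Math. Soc.* **94** 150–169.

Wang, Q. (2021). Least squares estimation for nonlinear regression models with heteroscedasticity. *Econometric Theory* **37** 1267–1289.

Wang, Q. (2026). Limit theorems for a class of martingale arrays with applications in nonlinear cointegrating regression. arXiv:2608.10322.

Wu, C.-F. (1981). Asymptotic theory of nonlinear least squares estimation. *Ann. Statist.* **9** 501–513.

Yomdin, Y. (1983). The geometry of critical and near-critical values of differentiable mappings. *Math. Ann.* **264** 495–515.
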